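\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{compl}[equation]{Complement}

\newcommand{\g}{\mathfrak g}
\newcommand{\ka}{\mathfrak k}
\newcommand{\ma}{\mathfrak m}
\newcommand{\te}{\mathfrak t}
\newcommand{\er}{\mathfrak r}
\newcommand{\es}{\mathfrak s}
\newcommand{\tri}{\mathfrak{sl}_2}
\newcommand{\bbk}{\Bbbk}
\newcommand{\N}{\mathcal N}
\newcommand{\cs}{\mathcal S}
\newcommand{\gr}[1]{\g\langle #1\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hot}{ht}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{An elementary proof that nilpotent orbits of height 3 are spherical}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
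\noindent
Let $\g$ be the Lie algebra of a connected semisimple group $G$, the ground
field $\bbk$ being algebraically closed and of characteristic zero. The
\emph{height} $\hot(x)$ of a nilpotent element $x\in\g$ is the largest $m$ with
$(\ad x)^m\ne 0$. The orbit $G{\cdot}x$ is \emph{spherical} if it contains a
dense orbit of a Borel subgroup.

Panyushev discovered that $G{\cdot}x$ is spherical exactly when
$\hot(x)\le 3$ \cite{p94}. The difficult case is height~3, which he first
settled using the classification of nilpotent orbits. In good characteristic,
Fowler and R\"ohrle also treat these orbits case by case, with a computer for
the exceptional groups \cite{fr}. The only classification-free proof that we
know of is Panyushev's second one \cite[Sect.\,3]{p03}. It starts from the
grading of $\g$ attached to $x$ and the complexity formula of \cite{p94}, and
determines how the reductive centraliser of $x$ acts in degree~3. This takes
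Vinberg's theory of periodic gradings, a theorem on symplectic representations
without invariants (resting on Luna's criterion and the theory of highest
weight orbits), a characterisation of a short grading of $\mathfrak{sl}_n$,
the sphericity of symmetric spaces, and the generic stabiliser of $Sp(V)$ in
$\wedge^2V$.

In this paper, we give a proof that needs none of these results, nor even the
Morozov--Jacobson theorem. We use the grading attached to the highest root
instead of that attached to $x$, and argue by induction on $\dim G$. In
Section~\ref{grading}, we move a generic point of the orbit, by the Borel
subgroup, into an affine subspace $\cs$. In Section~\ref{slice}, we expand the
equation $(\ad x)^4=0$ for $x\in\cs$. It turns out that one component of $x$
satisfies the same equation in a smaller semisimple Lie algebra and determines
$x$ up to two choices (Proposition~\ref{key}). Sphericity follows in a few
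lines, for heights 2 and 3 at once, see Theorem~\ref{main}. To have the whole
criterion in one place, we append a proof of the easier converse, following
Panyushev's method.

The framework of the argument is known. Lemma~\ref{normal} is an explicit
special case of the local structure theorem of Brion, Luna and Vust
\cite{blv}. Passing repeatedly to the roots orthogonal to a highest root is
Kostant's cascade construction \cite{ko}; it underlies, for instance,
\cite{jo} and \cite{sa}. The space $\cs$ is the Slodowy slice at a long root
vector. Projections of nilpotent Slodowy slices to the reductive centraliser
are used by Fu, Juteau, Levy and Sommers \cite{fjls} to study singularities,
and the $\mathrm G_2$ instance of our projection can be seen there. What
appears to be new is Proposition~\ref{key} and its application to sphericity.

\smallskip
{\sl Notation.} We fix a Borel subgroup $B\subset G$ and a maximal torus
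$T\subset B$, with Lie algebra $\te$. The roots of $B$ are the positive ones,
$\Phi$ is the Killing form, and
\[
   \N_3(\g)=\{x\in\g\mid (\ad x)^4=0\}.
\]

\section{Properties of the $\mathbb Z$-grading associated with a highest root}
\label{grading}
\noindent
Let $\theta$ be the highest root of a simple ideal $\es\subset\g$. Choose root
vectors $e$ and $f$ for $\theta$ and $-\theta$ so that $h=[e,f]$ satisfies
$[h,e]=2e$ and $[h,f]=-2f$. Write $\gr{i}$ for the $i$-eigenspace of $\ad h$.
Every positive root $\alpha\ne\theta$ has $\alpha(h)\in\{0,1\}$
\cite[VI, \S1, Prop.\,25]{bou}. Therefore $\gr{2}=\bbk e$, $\gr{-2}=\bbk f$,
and
\begin{equation}\label{decomp}
  \g=\bbk f\oplus\gr{-1}\oplus(\bbk h\oplus\ka)\oplus\gr{1}\oplus\bbk e ,
\end{equation}
where $\ka$ is the sum of $\Ker\theta\subset\te$ and the root spaces with
$\alpha(h)=0$. The algebra $\ka$ is reductive, its centre lies in $\te$, and it
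commutes with $e,h,f$. Let $M\subset G$ be the connected semisimple subgroup
with Lie algebra $\ma=[\ka,\ka]$. It is the derived group of a standard Levi
subgroup, so $B_M=B\cap M$ is a Borel subgroup of $M$. The group $M$ fixes
$e,h,f$ and preserves \eqref{decomp}, and $\dim M<\dim G$.

By $\tri$-theory, $\ad f:\gr{1}\to\gr{-1}$ is bijective. Define a bilinear
form $\omega$ on $\gr{1}$ by
\[
   [v,u]=\omega(v,u)\,e .
\]
It is non-degenerate, because $\omega(v,u)\Phi(e,f)=\Phi(v,[u,f])$ and $\Phi$
pairs $\gr{1}$ perfectly with $\gr{-1}$. Finally, consider the $M$-stable
affine subspace
\[
   \cs=f+\ka+\gr{1}+\bbk e .
\]

\begin{lem}\label{normal}
If $x\in\g$ and $\Phi(x,e)\ne0$, then $B{\cdot}x$ meets $\cs$.
\end{lem}
\begin{proof}
The coefficient of $f$ in $x$ is nonzero, and we make it equal to $1$ by
applying an element of $T$. As $[\gr{1},f]=\gr{-1}$, a suitable
$\exp(u)\in B$ with $u\in\gr{1}$ removes the component in $\gr{-1}$. As
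$[e,f]=h$, a suitable $\exp(te)\in B$ then removes the component in $\bbk h$,
without changing the components of negative degree.
\end{proof}

\section{On elements of height at most 3 in the slice}
\label{slice}
\noindent
The following computation is the heart of the proof.

\begin{prop}\label{key}
Let $x=f+a+v+ce$, where $a\in\ka$, $v\in\gr{1}$ and $c\in\bbk$. Suppose
$(\ad x)^4=0$. Then
\begin{itemize}
\item[{\sf (i)}] $c=0$, \ $[a,v]=0$, \ and \ $[v,[f,v]]=0$;
\item[{\sf (ii)}] $(\ad a)^3u=-\frac32\,\omega(v,u)\,v$ \ for all $u\in\gr{1}$;
\item[{\sf (iii)}] $(\ad a)^4=0$ on $\g$, and $a\in\ma$.
\end{itemize}
\end{prop}
\begin{proof}
Write $X,F,A,V$ for $\ad x,\ad f,\ad a,\ad v$, and put $w=[f,v]\in\gr{-1}$.
The operators $F,A,V$ are homogeneous of degrees $-2,0,1$. Moreover, $A$ kills
$e,h,f$ and commutes with $F$.

\smallskip
$1^o$. We have
\[
  Xe=-h,\qquad Xh=2f-v-2ce,\qquad Xf=ch-w,\qquad Xv=w+Av .
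\]
Since $Fw=0$ and $FAv=Aw$, it follows that
\begin{align*}
  X^2e&=-2f+v+2ce,\\
  X^3e&=3w-4ch+Av,\\
  X^4e&\equiv-8cf+4Aw+3[v,w] \pmod{\gr{1}\oplus\gr{2}} .
\end{align*}
The three terms in the last line have degrees $-2,-1,0$, so each of them
vanishes. As $F$ is injective on $\gr{1}$, the equality $FAv=Aw=0$ gives
$Av=0$. This proves (i).

\smallskip
$2^o$. Put $N=F+V$. By (i), $X=A+N$ and $A$ commutes with $N$. Hence
\begin{equation}\label{binom}
   A^4+4A^3N+6A^2N^2+4AN^3+N^4=0 .
\end{equation}
Applying $\ad$ to the relations $[f,[f,v]]=0$ and $[v,[f,v]]=0$, we obtain
\begin{equation}\label{heis}
   F^2V+VF^2=2\,FVF,\qquad V^2F+FV^2=2\,VFV .
\end{equation}
Thus, the components of $N^3$ of degrees $0$ and $-3$ are $3\,VFV$ and
$3\,FVF$, respectively. All components of $N^j$ have degree congruent to $j$
modulo $3$. Taking the components of degrees $0$ and $-2$ in
Eq.~\eqref{binom}, we therefore get
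\begin{gather}
   A^4+12\,AVFV=0, \label{deg0}\\
   4A^3F+3\,FVFV+3\,VFVF=0 . \label{deg-2}
\end{gather}

$3^o$. Let $u\in\gr{1}$ and $t=\omega(v,u)$. Then $Vu=te$, $FVu=-th$, and
$F^2u=0$. Using Eq.~\eqref{heis}, we find
\[
    VFVu=tv,\qquad FVFu=\tfrac12F^2Vu=-tf .
\]
Hence $FVFVu=VFVFu=tw$, and Eq.~\eqref{deg-2} applied to $u$ reads
$F(4A^3u+6tv)=0$. Since $F$ is injective on $\gr{1}$, this proves (ii).

\smallskip
$4^o$. By (i) and (ii), $A^4$ kills $\gr{1}$, and hence also
$\gr{-1}=F\gr{1}$. If $z\in\ka$, then $Fz=0$ and $V^2z\in\bbk e$, so that
$VFVz=\frac12FV^2z\in\bbk h$. Now Eq.~\eqref{deg0} gives $A^4z=0$. Thus,
$A^4$ kills every summand in \eqref{decomp}.

It remains to write $a=a'+a''$, with $a'\in\ma$ and $a''\in\te$ central in
$\ka$. Then $a'$ is a nilpotent element of the semisimple algebra $\ma$, so it
acts nilpotently on $\g$. Therefore $\ad a''$ is both nilpotent and
diagonalisable, and $a''=0$.
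\end{proof}

\begin{cor}\label{two}
The $M$-equivariant projection $\pi:f+a+v+ce\mapsto a$ takes
$\N_3(\g)\cap\cs$ to $\N_3(\ma)$, and its fibres in $\N_3(\g)\cap\cs$ have at
most two points.
\end{cor}
\begin{proof}
The first assertion follows from (iii). By (i), $c=0$. By (ii) and the
non-degeneracy of $\omega$, the element $a$ determines $v\otimes v$, and hence
$v$ up to sign.
\end{proof}

\section{On sphericity of nilpotent orbits}
\label{spher}
\noindent
For the induction, it is convenient to deal with all $G$-stable subvarieties
of $\N_3(\g)$.

\begin{thm}\label{main}
The group $B$ has a dense orbit in every irreducible closed $G$-stable
subvariety $Y\subset\N_3(\g)$. In particular, if $\hot(x)\le3$, then
$G{\cdot}x$ is spherical.
\end{thm}
\begin{proof}
We use induction on $\dim G$. There is nothing to prove if $Y=\{0\}$, which
covers the case $\dim G=0$. Otherwise, the linear span of $Y$ is a nonzero
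ideal of $\g$. Choose a simple ideal $\es$ in it, and use the notation of
Section~\ref{grading}.

Since $f$ lies in the span of $Y$, the function $\Phi(\,\cdot\,,e)$ is not
identically zero on $Y$. By Lemma~\ref{normal}, $B{\cdot}(Y\cap\cs)$ is dense
in $Y$. As $Y$ is irreducible, $B{\cdot}Z$ is dense in $Y$ for some
irreducible component $Z$ of $Y\cap\cs$. The connected group $M$ preserves
$Z$. By Corollary~\ref{two}, $Y'=\overline{\pi(Z)}$ is an irreducible closed
$M$-stable subvariety of $\N_3(\ma)$, and $\dim Y'=\dim Z$.

By the induction hypothesis, $B_M$ has a dense orbit in $Y'$. Being open, this
orbit contains $\pi(z)$ for some $z\in Z$. Then
\[
    \dim B_M{\cdot}z\ \ge\ \dim B_M{\cdot}\pi(z)=\dim Z ,
\]
so $B_M{\cdot}z$ is dense in $Z$. Hence $\overline{B{\cdot}z}$ contains
$B{\cdot}Z$ and is equal to $Y$.

For the last assertion, take $Y=\overline{G{\cdot}x}$. The dense $B$-orbit
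meets the open subset $G{\cdot}x$ and therefore lies in it.
\end{proof}

The converse is independent of the above. Both the result and the method,
a reduction to the reductive centraliser acting in degrees $\ge3$, are due to
Panyushev \cite{p94}.

\begin{compl}
If $x$ is nilpotent and $G{\cdot}x$ is spherical, then $\hot(x)\le3$.
\end{compl}
\begin{proof}
Assume $x\ne0$. By the Morozov--Jacobson theorem, there is an $\tri$-triple
$\{x,h',y\}$. Let $\g_i$ be the $i$-eigenspace of $\ad h'$ and $\er$ the
centraliser of the triple. By $\tri$-theory, $\ad x$ is injective on $\g_i$
for $i<0$, its kernel in $\g_0$ is $\er$, and its image contains $\g_{\ge3}$.

Let $Q$ be the parabolic subgroup with Lie algebra $\g_{\le0}$, and let
$U=\exp(\g_{\ge1})$. By assumption, $Q$ has an open orbit in $G{\cdot}x$. As
$QU$ is dense in $G$, this orbit contains a point $x+u$ of $U{\cdot}x$, where
$u\in\g_{\ge3}$. Since $\g_{\ge3}$ is $U$-stable, we have
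\[
   [\g_{\le0},x+u]=[\g,x+u]\supset\g_{\ge3} .
\]
Suppose $0\ne p\in\g_{\le0}$ and $[p,x+u]\in\g_{\ge3}$. Then the lowest nonzero
component of $p$ commutes with $x$, which forces $p\in\er$. Hence
$[\er,u]=\g_{\ge3}$, i.e., the connected group with Lie algebra $\er$ has an
open orbit in $\g_{\ge3}$. It therefore has no nonzero invariant quadratic
form there, and the symmetric bilinear form
$\Phi((\ad y)^4\,\cdot\,,\,\cdot\,)$ vanishes on $\g_{\ge3}$. But $(\ad y)^4$
embeds $\g_4$ in $\g_{-4}\simeq\g_4^*$ and $\g_5$ in $\g_{-3}\simeq\g_3^*$.
Thus, $\g_4=\g_5=0$. So every simple $\tri$-submodule of $\g$ has dimension at
most $4$, and $(\ad x)^4=0$.
\end{proof}

\noindent
{\bf Remark.} The two heights are distinguished by the component $v$. For
$x\in\N_3(\g)\cap\cs$, step $1^o$ gives $(\ad x)^3e=3[f,v]$. Hence $v=0$ if
$\hot(x)=2$. Suppose that $\g$ is simple and the orbit has height~3. As the
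conjugates of $e$ span $\g$, the $B$-stable condition $(\ad x)^3e\ne0$ holds at
a generic point of the orbit. So the orbit contains a point $f+a+v$ with
$v\ne0$. It also contains $f+a-v$, the image of this point under
$\theta^\vee(-1)\in T$. Thus, fibres with two points occur precisely for
height~3.

\medskip\noindent
{\bf Example.} For $\g$ of type $\mathrm G_2$, we have $\ka\simeq\tri$, and
$\gr{1}$ is the space of binary cubics. If $a\ne0$, Proposition~\ref{key} shows
that $a$ and $v$ are highest weight vectors for the same Borel subalgebra of
$\ka$. This agrees with the description in \cite{fjls} of the slice to the
minimal orbit in the closure of the $8$-dimensional orbit, the non-normal
surface denoted there by $m$.

\end{document}
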